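\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{Scalar Curvature and the Superlevel Sets of $|du|$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a harmonic map $u$ from a closed, oriented $3$--manifold $M$ to the circle, with fibers $\Sigma_\theta$, we give a short proof of Stern's inequality
$$2\pi \int_{\theta\in S^1}\chi(\Sigma_{\theta})\geq \frac{1}{2}\int_{\theta\in S^1}\int_{\Sigma_{\theta}}(|du|^{-2}|\Hess(u)|^2+R_M).$$
The critical points of $u$ are handled by one application of the divergence theorem on $\{|du|\geq t\}$, with no smoothing, no decomposition of the circle, and no error term to estimate. The same formula shows that the two sides are finite and always equal.
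\end{abstract}

\maketitle

\section{Introduction}

Let $(M^3,g)$ be a closed, oriented Riemannian manifold with scalar curvature $R_M$. A map $u:M\to S^1=\mathbb{R}/\mathbb{Z}$ is \emph{harmonic} when the one--form $h=u^*(d\theta)$ is closed and coclosed, that is, when the tensor $Dh=\Hess(u)$ is symmetric and trace--free. Hodge theory supplies such a map in every homotopy class, and by Sard's theorem almost every fiber $\Sigma_\theta=u^{-1}\{\theta\}$ is a smooth closed surface.

In \cite{St}, Stern discovered that these fibers can take over the role of the stable minimal surfaces of Schoen and Yau \cite{SY} in the study of scalar curvature. The purpose of this note is to simplify the proof of his main theorem (\cite{St}, Theorem 1.1), which is the first assertion below.

\begin{theorem}\label{main}
Let $u:M\to S^1$ be a nonconstant harmonic map on a closed, oriented Riemannian $3$--manifold. Then
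\begin{equation}\label{stern}
2\pi\int_{\theta\in S^1}\chi(\Sigma_{\theta})\geq \frac{1}{2}\int_{\theta\in S^1}\int_{\Sigma_{\theta}}(|du|^{-2}|\Hess(u)|^2+R_M).
\end{equation}
Moreover, both integrals converge absolutely, and equality holds.
\end{theorem}

When $u$ has no critical points, \eqref{stern} comes from integrating a pointwise formula for the Laplacian of $f=|du|$. That formula is Stern's, and we rederive it from the same ingredients, the Bochner and Gauss equations. The difficulty is that $f$ need not be smooth where it vanishes, and this is the part of the proof that we replace. Since $f$ decreases as one leaves the set $\{f\geq t\}$, we have
$$\int_{\{f\geq t\}}\Delta f=-\int_{\{f=t\}}|df|\leq 0$$
for every regular value $t>0$ of $f$, and letting $t\to0$ gives \eqref{stern}. The complete argument is in Section \ref{proof.sec}.

The proof in \cite{St} instead computes the Laplacian of the smoothing $(f^2+\delta)^{1/2}$, divides $S^1$ into a neighborhood $A$ of the critical values and its complement, estimates the contribution of $u^{-1}(A)$ uniformly in $\delta$, and takes the iterated limit $\delta\to0$, $|A|\to 0$. This scheme has remained in use; see, for instance, \cite{BS,BKKS,CF}. None of its four steps occurs here, at the price of applying Sard's theorem to $f$ as well as to $u$.

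Two other treatments of the critical set, developed for different theorems, could be adapted to prove \eqref{stern}. For harmonic functions in $\mathbb{R}^3$, Chodosh and Gianocca (\cite{CG}, Lemma A.2) use the same smoothing to show that the distribution $\Delta f$ is a nonnegative measure, and then discard its part on $\{f=0\}$. Closest to our argument is that of Agostiniani, Mazzieri and Oronzio \cite{AMO} for Green's functions. They multiply by smooth cutoffs depending on the gradient, observe that the resulting extra term has a good sign, and apply monotone convergence. They go on to show that this term tends to zero, so the equality in Theorem \ref{main} has a direct precedent in their work. Our proof can be viewed as a version of theirs without the cutoff functions, in which the extra term is just the flux of $df$.

\begin{remark}
Integration over sets bounded by level sets of a gradient is itself a known device. It is used for gradient bounds by Cianchi and Maz'ya \cite{CM}, and in potential theory by Agostiniani and Mazzieri \cite{AM} and by Benatti, Pluda and Pozzetta \cite{BPP}. Our contribution is the observation that its most elementary instance contains all the analysis that Stern's theorem requires. For a different view of the pointwise formula, and its extension to several functions away from their critical set, see Hirsch \cite{Hi}.
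\end{remark}

The applications in \cite{St} follow from Theorem \ref{main} as they do there. As an illustration, in Section \ref{thurston.sec} we use the equality in Theorem \ref{main} to compute the exact deficit in the principal one. For $\alpha\in H_2(M;\mathbb{Z})$, the \emph{Thurston norm} $\|\alpha\|_{Th}$ is the least value of $\sum_i\max\{0,-\chi(S_i)\}$ among embedded representatives of $\alpha$ with components $S_i$ \cite{Th}. The \emph{harmonic norm} is $\|\alpha\|_H=\|du\|_{L^2}$, where $u$ is a harmonic map whose fibers represent $\alpha$. We write $R_M^-=\min\{0,R_M\}$.

\begin{corollary}[\cite{St}, Theorem 1.2]\label{thurston}
If $M^3$ is closed, connected and oriented, and every embedded sphere in $M$ separates, then
$$4\pi\|\alpha\|_{Th}\leq \|\alpha\|_H\|R_M^-\|_{L^2}$$
for all $\alpha\in H_2(M;\mathbb{Z})$. Equality for some $\alpha\neq0$ forces $M$ to have a Riemannian covering $S\times\mathbb{R}$, with $S$ a closed surface of constant curvature.
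\end{corollary}

For irreducible $M$, the estimate goes back to Kronheimer and Mrowka \cite{KM}, who used the Seiberg--Witten equations, and the rigidity to Itoh and Yamase \cite{IY}.

\section{Proof of the identity}\label{proof.sec}

We use the Bochner formula $\frac12\Delta|h|^2=|Dh|^2+\Ric(h,h)$ for a harmonic one--form, the Gauss equation, and the divergence, Sard and Gauss--Bonnet theorems. We also use the coarea formula
$$\int_U F\,|dv|=\int\Big(\int_{\{v=s\}}F\Big)ds,$$
valid for a smooth map $v$ from an open set $U\subset M$ to $\mathbb{R}$ or $S^1$ and a Borel function $F$, provided that $F\geq0$ or $F|dv|\in L^1(U)$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $f=|h|$ and $U=\{f>0\}$. On $U$, the function $f$ is smooth and the fibers of $u$ are smooth surfaces, whose Gauss curvature we denote by $K$.

\medskip
\noindent\emph{The pointwise formula.} At a point of $U$, take an orthonormal basis with $e_3=h/f$ and with $e_1,e_2$ principal directions of the fiber. The second fundamental form of the fiber is the restriction of $Dh/f$, and $Dh$ is symmetric and trace--free, so
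$$Dh=\begin{pmatrix}a&0&p\\0&b&q\\p&q&-a-b\end{pmatrix},$$
where $a/f$ and $b/f$ are the principal curvatures. The last row is $df$. Hence
$$Q:=|Dh|^2-|df|^2=a^2+b^2+p^2+q^2,\qquad \tfrac12|Dh|^2=Q+ab\leq\tfrac32Q.$$
The Bochner formula and the Gauss equation read
\begin{align*}
f\Delta f&=Q+\Ric(h,h),\\
f^2K&=ab-\Ric(h,h)+\tfrac12R_Mf^2.
\end{align*}
Adding them and dividing by $f$, we get
\begin{equation}\label{pointwise}
\Delta f+fK=\frac12\Big(\frac{|Dh|^2}{f}+R_Mf\Big)\quad\text{on }U.
\end{equation}
With $C=\max_M(|\Ric|\,f)$, the first of them also gives
\begin{equation}\label{lower}
\Delta f+C\geq\frac{Q}{f}\geq \frac{|Dh|^2}{3f}\geq0\quad\text{on }U.
\end{equation}

\medskip
\noindent\emph{The inequality.} By Sard's theorem, almost every $t>0$ is a regular value of $f|_U$. For such $t$, the set $\{f\geq t\}$ is a compact domain in $U$ with smooth (possibly empty) boundary and outward normal $-df/|df|$, so
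\begin{equation}\label{flux}
\int_{\{f\geq t\}}\Delta f=-\int_{\{f=t\}}|df|\leq0.
\end{equation}
These domains exhaust $U$ as $t\downarrow0$. Monotone convergence, applied to $\Delta f+C$, shows that $\Delta f\in L^1(U)$ and $\int_U\Delta f\leq 0$. Then $|Dh|^2/f$ is integrable by \eqref{lower}, and $fK$ is integrable by \eqref{pointwise}.

Now integrate \eqref{pointwise} over $U$, using the coarea formula for $u$. Almost every $\Sigma_\theta$ is a closed surface contained in $U$, with $\int_{\Sigma_\theta}K=2\pi\chi(\Sigma_\theta)$. Therefore
\begin{equation}\label{integrated}
\frac12\int_{\theta\in S^1}\int_{\Sigma_\theta}\Big(\frac{|Dh|^2}{f^2}+R_M\Big)-2\pi\int_{\theta\in S^1}\chi(\Sigma_\theta)=\int_U\Delta f\leq0,
\end{equation}
with all integrals absolutely convergent. This proves \eqref{stern}.

\medskip
\noindent\emph{Equality.} By \eqref{flux}, the flux $\int_{\{f=t\}}|df|$ tends to $L:=-\int_U\Delta f\geq 0$ as $t\downarrow0$ through regular values. On the other hand, the coarea formula for $f$ gives
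$$\int_0^\infty\Big(\int_{\{f=t\}}|df|\Big)\frac{dt}{t}=\int_U\frac{|df|^2}{f}\leq\int_U\frac{|Dh|^2}{f}<\infty.$$
Since $1/t$ is not integrable near $0$, we must have $L=0$, and \eqref{integrated} is an equality.
\end{proof}

\begin{remark}
The expression for $Q$ as a sum of squares is the familiar identity of Sternberg and Zumbrun \cite{SZ}, and $|Dh|^2\leq 3Q$ is the refined Kato inequality for harmonic one--forms in dimension three. The sign in \eqref{integrated} requires only $Q\geq0$. The refinement serves to show that the two sides of \eqref{stern} are finite and equal.
\end{remark}

\section{The deficit in the Thurston norm bound}\label{thurston.sec}

The following deduction is the one in Section 3 of \cite{St}, with the chain of inequalities rewritten as an identity.

\begin{proof}[Proof of Corollary \ref{thurston}]
We may assume $\alpha\neq0$, so that the corresponding harmonic map $u$ is nonconstant. The equality in Theorem \ref{main} and the coarea formula give
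\begin{align*}
\|\alpha\|_H\|R_M^-\|_{L^2}-4\pi\|\alpha\|_{Th}
={}&\int_U\frac{|Dh|^2}{f}+\Big(\|f\|_{L^2}\|R_M^-\|_{L^2}+\int_MR_Mf\Big)\\
&+4\pi\int_{\theta\in S^1}\big(-\chi(\Sigma_\theta)-\|\alpha\|_{Th}\big).
\end{align*}
The first term on the right is nonnegative, and so is the second, by Cauchy--Schwarz. For the third, note that the closed form $*h$ has integral $\int_Sf>0$ over any component $S$ of a regular fiber. Thus $S$ does not separate $M$, so it is not a sphere, and $\chi(S)\leq0$. Hence $-\chi(\Sigma_\theta)\geq\|\alpha\|_{Th}$, and the estimate follows.

In the case of equality, all three terms vanish. The vanishing of the first makes $f$ locally constant on $U$. Since $f$ is continuous and $M$ is connected, $U=M$ and $h$ is parallel. The vanishing of the second then makes $R_M$ constant. For a component $S$ of a fiber, the flow of the parallel unit field $h/f$ defines a local isometry $S\times\mathbb{R}\to M$, which is a covering because its domain is complete. Finally, $S$ has constant curvature $K=R_M/2$ by \eqref{pointwise}.
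\end{proof}

\end{document}
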